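\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\HE}{\mathrm{H}_{\EE}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Random intersections via congruent level sets]
{Random intersections in Riemannian homogeneous spaces via congruent level sets}
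\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M=G/H$ be a homogeneous space of a compact Lie group, with an invariant
Riemannian metric. Breiding, B\"urgisser, Lerario and Mathis showed that the
expected volume of the intersection of randomly moved stratified subsets of $M$
is $\vol(M)$ times the length of the product of their classes in the
probabilistic intersection ring. Their proof rests on a kinematic formula of
Howard, as extended by B\"urgisser and Lerario.

We give a short proof that assumes no integral geometry. Locally, a submanifold
is a level set of a map whose other level sets are translates of it. The expected
volume of the intersection is then the same at all levels, so the coarea formula
on $M$ computes it exactly. The case of one factor identifies the zonoid of a
submanifold, and the case of several factors gives the theorem.
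\end{abstract}

\keywords{homogeneous space, integral geometry, coarea formula, zonoids,
probabilistic intersection ring}
\subjclass[2020]{Primary 53C65, 60D05; Secondary 52A22}

\maketitle

%%%%%%%%
\section{Introduction}

Integral geometry computes the average size of an intersection from data
attached separately to the sets that are intersected. For example, two curves of
lengths $L_1$ and $L_2$ on the unit sphere, rotated independently at random, meet
on average in $L_1L_2/(2\pi^2)$ points. This is Poincar\'e's formula.

In a general homogeneous space, volumes no longer determine the answer: the
directions of the normal spaces matter too. Breiding, B\"urgisser, Lerario and
Mathis~\cite{BBLM25} record these directions in a convex body, and they express
the answer through a product of such bodies. This product is induced by the wedge
product of covectors. One may therefore ask for a proof in which it arises
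directly from a wedge product of differential forms.

The purpose of this note is to give such a proof. We first describe the result
and the argument informally.

\subsection{The intersection formula}

Let $M=G/H$ be a Riemannian homogeneous space of dimension~$n$, with $G$ compact,
and let $V$ be its cotangent space at the base point. A stratified set
$Y\subseteq M$ of codimension~$k$ has a zonoid $K(Y)\subseteq\Lambda^kV$ and a
class $[Y]_\EE$ in the \emph{centered probabilistic intersection ring} $\HE(M)$.
This ring carries a linear functional $\ell$, the \emph{length}; see
Section~\ref{sec:basics}. The main theorem of~\cite{BBLM25}, Theorem~5.13 there,
concerns stratified sets $Y_1,\ldots,Y_s$ of finite volume and total codimension
$d\le n$. For independent uniform $g_1,\ldots,g_s\in G$, it states that the
$g_iY_i$ are almost surely transversal and that
\begin{equation}\label{eq:intro}
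 \EE\,\vol_{n-d}(g_1Y_1\cap\cdots\cap g_sY_s)
 =\vol(M)\cdot\ell\big([Y_1]_\EE\cdots[Y_s]_\EE\big).
\end{equation}
We prove this in full as Theorem~\ref{th:main}. The invariant metric is
arbitrary, $G$ need not be connected, and nothing needs to be orientable.

\subsection{Congruent level sets}

Both sides of~\eqref{eq:intro} are additive in each $Y_i$, so we may work with
small pieces. By moving a small piece of $Y_i$ in $\operatorname{codim}Y_i$
transversal directions, using the group, we sweep out an open set. On this set we
get a map $f_i$ to a unit cube, and \emph{every level set of $f_i$ is a translate
of the piece}.

Now consider $F=(f_1\circ g_1^{-1},\ldots,f_s\circ g_s^{-1})$. Since Haar measure
absorbs the translations, each level set of $F$ has the same distribution as the
intersection we want to measure. So we may average over the level. By the coarea
formula, the result is the integral over $M$ of the norm of
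$\mathrm dF^1\wedge\cdots\wedge\mathrm dF^d$. This form is a wedge product of $s$
independent random forms, one for each $Y_i$, and by homogeneity its expected
norm is the same at all points. This gives the right-hand side
of~\eqref{eq:intro}.

\subsection{Relation to earlier work}

Formulas of Poincar\'e type in homogeneous spaces are due to
Brothers~\cite{Bro} and Howard~\cite{How}. In~\cite{BBLM25},
formula~\eqref{eq:intro} is obtained by rewriting a theorem of B\"urgisser and
Lerario~\cite[Theorem~A.2]{BL}. Written out, that route has four steps. One lifts
the submanifolds to $G$; one computes the Jacobian of $(x,y)\mapsto xy^{-1}$ on a
product of two submanifolds of $G$, which gives Howard's basic integral formula;
one passes to $s$ factors by induction, using an identity for angles between
subspaces; and one descends to $M$. None of these steps occurs below.

There are two other approaches. The first uses double fibrations and
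push-forwards of densities, as in \'Alvarez Paiva and Fernandes~\cite{AF}.
Akhiezer and Kazarnovskii~\cite{AK} show in this setting that Crofton densities
multiply. The second uses Kac--Rice formulas. Stecconi~\cite{Ste} derives from
such a formula the case of two submanifolds of complementary dimensions. Mathis
and Stecconi~\cite{MS} attach zonoids to zero sets of random fields, including
random level sets of a fixed map, and show that intersection corresponds to the
wedge product.

Our argument is closest to the second approach, and it borrows two ideas from
it. One is the observation, used in~\cite{MS}, that the Jacobian of a tuple of
maps is the norm of a wedge product. The other goes back to Brillinger~\cite{Bri}
and Z\"ahle~\cite{Zah}: the coarea formula and Fubini's theorem give a Rice
formula for \emph{almost every} level. The hard part of a Kac--Rice theorem is to
pass to a \emph{prescribed} level, which calls for conditional distributions and
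continuity arguments; see~\cite{AAL}. Our contribution is to choose the maps so
that all levels are equivalent, which removes this part altogether. We are not
aware of an earlier proof of~\eqref{eq:intro} along these lines.

\subsection*{Organization}

Section~\ref{sec:basics} recalls the definitions and states the two tools that we
use, the coarea formula for submersions and Sard's theorem.
Section~\ref{sec:thick} contains the argument for small pieces. In
Section~\ref{sec:main} we add up the pieces and obtain the theorem.

%%%%%%%%
\section{Basics on zonoids and Grassmann classes}\label{sec:basics}

The definitions of zonoids and their classes are taken
from~\cite{Vit,BBLM22,BBLM25}. We use no result of these papers.

\subsection{Setting}

Let $G$ be a compact Lie group and $H$ a closed subgroup, and fix a
$G$--invariant Riemannian metric on $M=G/H$. Put $n:=\dim M$, $\bo:=eH$ and
$V:=T^*_\bo M$. \emph{Uniform} elements of $G$ and $H$ refer to the Haar
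probability measures, which are both left and right invariant. The group acts
isometrically on $\Lambda^dT^*M$ by $g\eta:=(g^{-1})^*\eta$, and on forms by
$(g\omega)(x):=g(\omega(g^{-1}x))$. We fix a Borel map $\tau\colon M\to G$ with
$\tau(x)x=\bo$.

Submanifolds are smooth and embedded, but not necessarily closed. We write
$\vol_k$ for the $k$--dimensional Hausdorff measure, which is the Riemannian
volume on submanifolds of dimension~$k$. If $S$ is a submanifold and $y\in S$,
then $\nu_S(y)$ denotes the wedge product of an orthonormal basis of the conormal
space at~$y$. It is defined up to sign. Submanifolds $S_1,\ldots,S_s$ are
\emph{transversal} at a common point $x$ if
$\nu_{S_1}(x)\wedge\cdots\wedge\nu_{S_s}(x)\ne0$. The set of such points is empty
or a submanifold of codimension $\sum_i\operatorname{codim}S_i$.

A \emph{stratified set} $Y$ is a closed finite disjoint union of submanifolds,
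its strata, such that a stratum meeting the closure of another one lies in that
closure and has smaller dimension. The strata of top dimension form a submanifold
$Y^\sm$, which defines the codimension and the volume of $Y$. Stratified sets
\emph{intersect transversally} if every choice of one stratum from each of them
is transversal at all common points.

\subsection{Zonoids and their classes}

An integrable random vector $\xi\in\Lambda^pV$ defines the centered zonoid
$K(\xi)$, the convex body with support function
$h_{K(\xi)}(u)=\frac12\EE|\langle u,\xi\rangle|$. It is a \emph{Grassmann zonoid}
if $\xi$ is almost surely simple, that is, a wedge product of vectors of~$V$. For
independent $\xi$ and $\xi'$, product and length are defined by
\[
 K(\xi)\wedge K(\xi'):=K(\xi\wedge\xi'),\qquad \ell(K(\xi)):=\EE\|\xi\|.
\]
The \emph{class} of a formal difference of Grassmann zonoids is the restriction
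of its support function to simple vectors. The $H$--invariant classes of all
degrees form the ring $\HE(M)$.

Product and length are well defined on classes. Indeed, define the contraction
$\iota_wu$ by $\langle\iota_wu,v\rangle=\langle u,v\wedge w\rangle$; it is simple
if $u$ and $w$ are. Let $\theta\in\Lambda^pV$ be a uniformly random simple unit
vector. Then, for simple $\xi$ and $\xi'$,
\[
 h_{K(\xi\wedge\xi')}(u)=\EE\,h_{K(\xi)}(\iota_{\xi'}u),\qquad
 \EE\|\xi\|=c_{n,p}\,\EE\,h_{K(\xi)}(\theta),
\]
with a constant $c_{n,p}>0$. For simple $u$, both right-hand sides depend only,
and linearly, on the class of $K(\xi)$. The second factor is treated in the same
way.

\subsection{The class of a stratified set}

A \emph{piece} of codimension $d$ is a Borel subset $A$ of a given submanifold
$S$ of codimension~$d$. We denote by $\mu_A$ the measure on $\Lambda^dV$ that is
the image of $\vol(M)^{-1}\dd y\dd h\dd\varepsilon$ under
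\[
 A\times H\times\{\pm1\}\to\Lambda^dV,\qquad
 (y,h,\varepsilon)\mapsto\varepsilon\,h\,\tau(y)\,\nu_S(y).
\]
Here $\mathrm dy$ is the Riemannian measure of $S$, while $h$ and $\varepsilon$
are uniform. The measure $\mu_A$ is $H$--invariant, has mass $\vol(A)/\vol(M)$,
and is countably additive in $A$.

For a stratified set $Y$ of finite volume we put $\mu_Y:=\mu_{Y^\sm}$. Let
$\xi_Y$ be a random vector whose law is $\mu_Y$, normalized to mass one. Then
$K(Y):=\frac{\vol(Y)}{\vol(M)}K(\xi_Y)$, and the \emph{Grassmann class} $[Y]_\EE$
is the class of $K(Y)$. Unwinding the definitions gives
\begin{equation}\label{eq:length}
 \ell\big([Y_1]_\EE\cdots[Y_s]_\EE\big)
 =\int\|v_1\wedge\cdots\wedge v_s\|\dd\mu_{Y_1}(v_1)\cdots\mathrm d\mu_{Y_s}(v_s).
\end{equation}

By a \emph{weight} of degree $d$ we mean an $H$--invariant seminorm $\varphi$ on
$\Lambda^dV$. It extends uniquely to a $G$--invariant function on
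$\Lambda^dT^*M$, and it defines a $G$--invariant volume of pieces,
\[
 \vol_\varphi(A):=\int_A\varphi(\nu_S(y))\dd y .
\]
The norm is a weight, and it gives the ordinary volume. Any seminorm $\psi$ on
$\Lambda^dV$ gives the weight $\bar\psi(v):=\int_H\psi(hv)\dd h$, and by the
definition of $\mu_A$,
\begin{equation}\label{eq:mu}
 \int\psi\dd\mu_A=\frac{\vol_{\bar\psi}(A)}{\vol(M)} .
\end{equation}

\subsection{Two tools from calculus}\label{se:tools}

The first tool is \emph{Sard's theorem}~\cite{Sar}: the critical values of a
smooth map between manifolds form a null set.

The second is the \emph{coarea formula} for submersions; see~\cite[\S3.2]{Fed}.
Let $F\colon X\to P$ be a submersion from a Riemannian manifold to a manifold,
and let $w\ge0$ be a Borel function on $X$. Then $t\mapsto\int_{F^{-1}(t)}w$ is a
Borel function on $P$. If $P=\R^d$, its integral equals $\int_Xw\,\|\omega_F\|$,
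where
\[
 \omega_F:=\mathrm dF^1\wedge\cdots\wedge\mathrm dF^d .
\]
Both statements are Tonelli's theorem in coordinates in which $F$ is a
projection. For $d=0$ we regard $\R^0$ as a point of mass one and put
$\omega_F=1$.

Let now $F\colon U\to\R^d$ be any smooth map on an open set $U\subseteq M$, and
let $E\subseteq U$ be a Borel set. On the open set $\{\omega_F\ne0\}$, the map
$F$ is a submersion whose fibers have the conormal vector
$\omega_F/\|\omega_F\|$. Applying the coarea formula there to
$w=\one_E\,\varphi(\omega_F)/\|\omega_F\|$, for a weight $\varphi$, we get
\begin{equation}\label{eq:coarea}
 \int_{\R^d}\vol_\varphi\big(F^{-1}(t)\cap E\cap\{\omega_F\ne0\}\big)\dd t
 =\int_E\varphi(\omega_F(x))\dd x .
\end{equation}

%%%%%%%%
\section{Thickening a submanifold}\label{sec:thick}

In this section we replace small pieces of submanifolds by differential forms,
and we compute the expected volume of their intersection.

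\subsection{Small pieces and their forms}

\begin{definition}
Put $Q:=(-\frac12,\frac12)^d$. A submanifold $S\subseteq M$ of codimension $d$ is
\emph{small} if there is a smooth map $a\colon Q\to G$ with $a(0)=e$ such that
\[
 Q\times S\to M,\qquad(t,z)\mapsto a(t)z
\]
is a diffeomorphism onto an open set $U$. A \emph{small piece} is a Borel subset
of a small submanifold.
\end{definition}

\begin{lemma}\label{le:small}
Every submanifold $S\subseteq M$ is a countable union of small open subsets.
\end{lemma}

\begin{proof}
Let $y\in S$. The orbit map $g\mapsto gy$ is a submersion, so there are
$X_1,\ldots,X_d$ in the Lie algebra of $G$ whose velocities at $y$ span a
complement of $T_yS$. Put $a(t):=\exp(\sum_jt_jX_j)$. The derivative of
$(t,z)\mapsto a(t)z$ at $(0,y)$ is invertible. Hence this map is a diffeomorphism
from $\delta Q\times S'$ onto an open set, for some $\delta>0$ and some open
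neighborhood $S'$ of $y$ in $S$. Replacing $X_j$ by $\delta X_j$ shows that $S'$
is small. Countably many such $S'$ cover $S$.
\end{proof}

For small $S$, define the submersion $f\colon U\to Q$ by $f(a(t)z):=t$. Its level
sets $f^{-1}(t)=a(t)S$ are translates of $S$. With a Borel subset $A\subseteq S$
we associate the Borel set $E:=\{a(t)z\mid t\in Q,\ z\in A\}$, a measurable
$d$--form on $M$, and a random vector:
\begin{equation}\label{eq:form}
 \omega:=\one_E\,\omega_f,\qquad
 \zeta:=(g\omega)(\bo)\in\Lambda^dV,\quad\text{where $g\in G$ is uniform.}
\end{equation}

\subsection{Intersections as level sets}

Let $A_i\subseteq S_i$ be small pieces of codimensions $d_i$, for
$i=1,\ldots,s$, and put $d:=\sum_id_i$. We attach the index $i$ to the objects
just introduced, and from now on $Q:=Q_1\times\cdots\times Q_s$. For
$\bg=(g_1,\ldots,g_s)\in G^s$ and $t=(t_1,\ldots,t_s)\in Q$ we write
$\bg a(t):=(g_1a_1(t_1),\ldots,g_sa_s(t_s))$. Consider
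\[
 F_\bg\colon g_1U_1\cap\cdots\cap g_sU_s\to Q,\qquad
 x\mapsto\big(f_1(g_1^{-1}x),\ldots,f_s(g_s^{-1}x)\big).
\]
By construction,
\begin{equation}\label{eq:key}
 F_\bg^{-1}(t)=\bigcap_i g_ia_i(t_i)S_i,\qquad
 \omega_{F_\bg}=g_1\omega_{f_1}\wedge\cdots\wedge g_s\omega_{f_s}.
\end{equation}
At $x\in F_\bg^{-1}(t)$, the factor $g_i\omega_{f_i}$ is a nonzero multiple of
the conormal vector of $g_ia_i(t_i)S_i$. So \emph{$x$ is a regular point of
$F_\bg$ if and only if the $g_ia_i(t_i)S_i$ are transversal at $x$.}

For $d\le n$ and a weight $\varphi$ of degree $d$, we put
\[
 N_\varphi(\bg):=\vol_\varphi\{x\in g_1A_1\cap\cdots\cap g_sA_s\mid
 g_1S_1,\ldots,g_sS_s\text{ are transversal at }x\}.
\]

\begin{lemma}\label{le:generic}
For any value of $d$ and almost every $\bg$, the submanifolds $g_iS_i$ are
transversal at all common points. For $d\le n$, the function $N_\varphi$ is
Borel.
\end{lemma}

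\begin{proof}
The map $\Psi(\bg,x):=(\bg,F_\bg(x))$ is smooth on an open subset of
$G^s\times M$, and it is regular at $(\bg,x)$ exactly when $F_\bg$ is regular
at~$x$. Let $B\subseteq G^s$ be the set where the first assertion fails. Then the
set of critical values of $\Psi$ is $\{(\bg,t)\mid\bg a(t)\in B\}$. By the
theorems of Sard and Fubini, its section over some $t$ is a null set. This
section is a right translate of $B$, so $B$ is a null set.

Next, restrict $\Psi$ to its regular points, where it is a submersion. Then
$N_\varphi(\bg)$ is the integral over the fiber $\Psi^{-1}(\bg,0)$ of the Borel
function $\varphi(g_1\omega_1\wedge\cdots\wedge g_s\omega_s)/\|\omega_{F_\bg}\|$,
with respect to any product metric on $G^s\times M$. So $N_\varphi$ is Borel by
Section~\ref{se:tools}.
\end{proof}

\subsection{The expected volume}

The next proposition is the only computation in the proof.

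\begin{proposition}\label{pro:key}
Let $d\le n$, let $\varphi$ be a weight of degree $d$, and let
$g_1,\ldots,g_s\in G$ be independent and uniform. With
$\zeta_i:=(g_i\omega_i)(\bo)$, we have
\[
 \EE\,N_\varphi(\bg)=\vol(M)\cdot\EE\,\varphi(\zeta_1\wedge\cdots\wedge\zeta_s).
\]
\end{proposition}

\begin{proof}
Fix $\bg$ and apply~\eqref{eq:coarea} to $F_\bg$ and the set $\bigcap_ig_iE_i$.
By~\eqref{eq:key}, this gives
\[
 \int_QN_\varphi(\bg a(t))\dd t
 =\int_M\varphi\big((g_1\omega_1)(x)\wedge\cdots\wedge(g_s\omega_s)(x)\big)\dd x .
\]
Take expectations and exchange them with the integrals, by Tonelli's theorem.

On the left, $\bg a(t)$ is uniform in $G^s$ for every $t$, by \emph{right}
invariance. Since $Q$ has volume one, we get $\EE\,N_\varphi(\bg)$.

On the right, $\varphi$ is $G$--invariant, so the integrand at $x$ equals
$\varphi\big(\bigwedge_i(\tau(x)g_i\omega_i)(\bo)\big)$. By \emph{left}
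invariance, its expectation is $\EE\,\varphi(\zeta_1\wedge\cdots\wedge\zeta_s)$
for every~$x$.
\end{proof}

The case of one factor tells us what the random vector $\zeta$ represents.

\begin{corollary}\label{cor:one}
Let $A$ be a small piece of codimension $d$ and let $\zeta$ be as
in~\eqref{eq:form}. Then every seminorm $\psi$ on $\Lambda^dV$ satisfies
$\EE\,\psi(\zeta)=\int\psi\dd\mu_A$.
\end{corollary}

\begin{proof}
For $h\in H$, the vector $h\zeta=(hg\omega)(\bo)$ has the same law as $\zeta$.
Hence $\EE\,\psi(\zeta)=\EE\,\bar\psi(\zeta)$. For $s=1$ we have
$N_{\bar\psi}(g)=\vol_{\bar\psi}(gA)=\vol_{\bar\psi}(A)$, so
Proposition~\ref{pro:key} gives
$\EE\,\bar\psi(\zeta)=\vol_{\bar\psi}(A)/\vol(M)$. Now use~\eqref{eq:mu}.
\end{proof}

%%%%%%%%
\section{Probabilistic intersection theory}\label{sec:main}

It remains to add up the small pieces.

\begin{theorem}[{\cite[Theorem~5.13]{BBLM25}}]\label{th:main}
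Let $Y_1,\ldots,Y_s\subseteq M$ be stratified sets of finite volume and
codimensions $d_i$, with $d:=d_1+\cdots+d_s\le n$. Let $g_1,\ldots,g_s\in G$ be
independent and uniform. Then $g_1Y_1,\ldots,g_sY_s$ almost surely intersect
transversally, and
\[
 \EE\,\vol_{n-d}(g_1Y_1\cap\cdots\cap g_sY_s)
 =\vol(M)\cdot\ell\big([Y_1]_\EE\cdots[Y_s]_\EE\big).
\]
For $d=n$, the left-hand side is $\EE\,\#(g_1Y_1\cap\cdots\cap g_sY_s)$.
\end{theorem}

\begin{proof}
Cover every stratum by countably many small open subsets
(Lemma~\ref{le:small}). Applying Lemma~\ref{le:generic} to each of the countably
many resulting $s$--tuples shows that the intersection is almost surely
transversal. In that event, it is the union of
\[
 X:=g_1Y_1^\sm\cap\cdots\cap g_sY_s^\sm,
\]
which is empty or a submanifold of codimension $d$, and of finitely many
submanifolds of larger codimension. The latter have $\vol_{n-d}$--measure zero.

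Let $\varphi$ be a weight of degree $d$, and let $A_i$ be a Borel subset of a
small open subset of $Y_i^\sm$, for each~$i$. The expression
$\varphi(v_1\wedge\cdots\wedge v_s)$ is a seminorm in each $v_i$, and the
$\zeta_i$ are independent. So Corollary~\ref{cor:one} and Tonelli's theorem allow
us to replace the law of $\zeta_i$ by $\mu_{A_i}$ in Proposition~\ref{pro:key},
one index at a time:
\[
 \EE\,N_\varphi(\bg)=\vol(M)\int\varphi(v_1\wedge\cdots\wedge v_s)
 \dd\mu_{A_1}(v_1)\cdots\mathrm d\mu_{A_s}(v_s).
\]
By Lemma~\ref{le:small}, each $Y_i^\sm$ is a countable disjoint union of such
sets $A_i$. Both sides are countably additive in each $A_i$. Summing over all
$s$--tuples, we obtain
\begin{equation}\label{eq:weighted}
 \EE\,\vol_\varphi(X)=\vol(M)\int\varphi(v_1\wedge\cdots\wedge v_s)
 \dd\mu_{Y_1}(v_1)\cdots\mathrm d\mu_{Y_s}(v_s).
\end{equation}
Taking the norm for $\varphi$ and using~\eqref{eq:length} finishes the proof.
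\end{proof}

Other weights show that the product of the zonoids is the expected zonoid of the
intersection. This is the counterpart, for random translates, of the wedge
property in~\cite{MS}. The set $X$ almost surely has finite volume, so $K(X)$ is
defined by $h_{K(X)}(u)=\frac12\int|\langle u,v\rangle|\dd\mu_X(v)$.

\begin{corollary}
In the situation of Theorem~\ref{th:main}, we have
$\EE\,h_{K(X)}(u)=h_{K(Y_1)\wedge\cdots\wedge K(Y_s)}(u)$ for all
$u\in\Lambda^dV$.
\end{corollary}

\begin{proof}
Put $\psi:=\frac12|\langle u,\cdot\rangle|$, take $\varphi=\bar\psi$
in~\eqref{eq:weighted}, and divide by $\vol(M)$. By~\eqref{eq:mu}, the left-hand
side becomes $\EE\,h_{K(X)}(u)$. On the right we may replace $\bar\psi$ by
$\psi$, because each $\mu_{Y_i}$ is $H$--invariant. The resulting integral is
$h_{K(Y_1)\wedge\cdots\wedge K(Y_s)}(u)$ by the definition of the product.
\end{proof}

\begin{example}
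Let $M=S^2=\mathrm{SO}(3)/\mathrm{SO}(2)$ and let $Y_i$ be a curve of length
$L_i$. Then $\mu_{Y_i}$ is the rotation invariant measure of mass $L_i/(4\pi)$ on
the unit circle of $V$. The average of $|\sin\alpha|$ is $2/\pi$, so
\[
 \EE\,\#(g_1Y_1\cap g_2Y_2)
 =4\pi\cdot\frac{L_1}{4\pi}\cdot\frac{L_2}{4\pi}\cdot\frac2\pi
 =\frac{L_1L_2}{2\pi^2}.
\]
This is the formula with which we began.
\end{example}

%%%%%%%%
\end{document}
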